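\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sH}{\mathsf H}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\avdeg}{\operatorname{avdeg}}
\newcommand{\corr}{\operatorname{corr}}

\title{Sharp density thresholds for factor of IID percolation on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rahman proved that a factor of IID percolation on the $d$-regular tree with
average degree $o(\log d)$ has density at most $(1+o(1))(\log d)/d$. We find the
second-order term. The optimal density is
$(\log d+(1+o(1))\sqrt{\log d\,\log\log d})/d$ for percolation with finite
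clusters, and $(\log d+(1+o(1))\log\log d)/d$ for independent sets. We also
determine the optimal leading constant for every limiting correlation ratio
$c\neq1$, which answers a question of Rahman.
\end{abstract}

\maketitle

\section{Introduction}

Let $oo'$ be an edge of the $d$-regular tree. A \emph{factor} is a process on the
vertices obtained from IID vertex labels by a measurable map that commutes with
all automorphisms. A \emph{factor set}, or factor of IID percolation, is a
$\{0,1\}$-valued factor. We identify sets with their indicators. Throughout, $d$
is large, asymptotic notation refers to $d\to\infty$, and
\[
L=\log d,\qquad \ell=\log\log d,\qquad \Psi(r)=1-r+r\log r .
\]
For $[0,1]$-valued factors $f,g$ and a factor set $Y$, put
\[
|f|=d\,\E f(o),\qquad \langle f,g\rangle=d^2\,\E[f(o)g(o')],\qquad
\cE(Y)=\tfrac12\langle Y,Y\rangle .
\]
We call $|Y|$ the \emph{mass} of $Y$. It is $d$ times the density. The average
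degree and the correlation ratio of $Y$ are
\[
\avdeg(Y)=2\cE(Y)/|Y|,\qquad \corr(Y)=2\cE(Y)/|Y|^2 .
\]

\subsection*{Previous results}
The greedy algorithm gives independent factor sets of mass $L+o(1)$
\cite{LW,GG}. Better numerical values are known for small $d$ \cite{HW}.
Improving on Gamarnik and Sudan \cite{GS}, Rahman and Vir\'ag \cite{RV} proved
that independent factor sets have mass at most $(1+o(1))L$.

The main theorem of Rahman \cite{R} gives the same bound $(1+o(1))L$ whenever
$\corr(Y)\to0$ or $\avdeg(Y)=o(L)$, and in particular when all clusters are
finite. He asked what happens when $\corr(Y)\to c$. He proved the upper bound
$(2/\Psi(c)+o(1))L$ for $c\ne1$, and constructed sets of mass
$((1-c)^{-1/2}-o(1))L$ for $c<1$.

Later work established the first-order barrier for other classes of algorithms
and other structures \cite{W,DKMMW}. Cs\'oka, Mester and Pete \cite{CMP} bounded
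the density from below, for fixed $d$, when the average degree exceeds $2$. To my
knowledge, the second-order term was not known in any of the cases above, nor the
leading constant for any $c\notin\{0,1\}$.

\subsection*{New results}

\begin{thm}\label{t:deg}
\textup{(a)} The supremum of the masses of factor sets with almost surely finite
clusters is
\[
L+(1+o(1))\sqrt{L\ell}.
\]
\textup{(b)} Let $0<D=D(d)=o(L)$ and $x_D=\sqrt{\frac12DL\log(L/D)}$. The
supremum of the masses of factor sets with average degree at most $D$ is at most
\[
L+(1+o(1))\,x_D+O(\ell^{3/2}).
\]
If $DL/\ell^2\to\infty$, this supremum equals $L+(1+o(1))\,x_D$.
\end{thm}

\begin{thm}\label{t:ind}
The supremum $\beta^*$ of the masses of independent factor sets satisfies
\[
L+\ell-3\log\ell\ \le\ \beta^*\ \le\ L+\ell+O(\ell^{4/5}).
\]
\end{thm}

Thus the greedy algorithm is not optimal to second order. The two terms $L+\ell$
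agree with those of $d$ times the density of the hard-core model at its
reconstruction threshold \cite{BW,BST}.

\begin{thm}\label{t:corr}
For $c\ge0$, $c\ne1$, let $b(c)=1/\Psi(\rho)$, where $\rho$ is the unique
solution of
\begin{align*}
c&=\rho-\Psi(\rho)^2\int_0^\rho\frac{dr}{\Psi(r)^2},\quad 0\le\rho<1,
 &&\text{if }c<1,\\
c&=\rho+\Psi(\rho)^2\int_\rho^\infty\frac{dr}{\Psi(r)^2},\quad \rho>1,
 &&\text{if }c>1.
\end{align*}
If $Y_d$ are factor sets with $\corr(Y_d)\to c$, then $\limsup|Y_d|/L\le b(c)$.
There are factor sets with $\corr(Y_d)\to c$ and $|Y_d|/L\to b(c)$.
\end{thm}

Rahman's main theorem is the case $b(0)=1$. As $c\uparrow1$ we have
$b(c)\sim\frac{32}{9}(1-c)^{-2}$, whereas the previous lower and upper bounds
were $(1-c)^{-1/2}$ and $(4+o(1))(1-c)^{-2}$.

\subsection*{Method and credit}
As in \cite{RV,R}, we apply an entropy inequality to many resampled copies of a
factor. Following an idea of Wein \cite{W}, we make each copy contribute a
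prescribed amount of new vertices. We add three ingredients.
\begin{enumerate}
\item Every factor set of mass $O(L)$ can be peeled into thin layers, each obeying
the Poisson large deviation constraint of one greedy step.
\item An extremal argument shows that a resampled copy of a large sparse set is
close to the original if it has few new vertices.
\item For independent sets, a second level of resampling gives the exact entropy
cost of replacing a vertex.
\end{enumerate}
The construction in Section~\ref{s:greedy} is a tree version of the incremental
greedy algorithms of \cite{DDK,GL}. For optimality of incremental algorithms in
Gaussian models, see \cite{HS,BGG}. The other two constructions use star forests
and the familiar swap move of local search.

\section{Entropy and resampling}

Factors may use finitely many independent \emph{families} of IID labels, since
these can be encoded in a single family. For a factor $Z$ with finitely many
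values, write $\sH(Z)=d\,H(Z(o))$. Likewise
$\sH(Z\mid Z')=d\,H(Z(o)\mid Z'(o))$, and $\sH(Z\mid\cF)=d\,H(Z(o)\mid\cF)$ for a
$\sigma$-algebra $\cF$.

We use the edge--vertex inequality \cite[Theorem 2.2]{R} (see also \cite{Bo,BS}):
every such $Z$ satisfies $\frac d2H(Z(o),Z(o'))\ge(d-1)H(Z(o))$. In terms of
mutual information,
\begin{equation}\label{e:ev}
\tfrac{d^2}{2}\,I(Z(o);Z(o'))\le\sH(Z).
\end{equation}
Let $z,z'$ be independent copies of $Z(o)$, and let $w$ be a function with values
in $(-\infty,\infty]$. The variational formula for relative entropy and the bound
$-\log u\ge1-u$ give
\begin{equation}\label{e:dv}
I(Z(o);Z(o'))\ge\E\big[1-e^{-w(z,z')}\big]-\E\,w(Z(o),Z(o')).
\end{equation}
If $A\subset U$ are factor sets and $|U|\le N$, then
\begin{equation}\label{e:sub}
\sH(A\mid U)\le|A|\log\frac{e|U|}{|A|}\le|A|\log N+1 .
\end{equation}
In particular $\sH(A)\le L|A|+1$. Taking $w(z,z')=szz'$ shows that, for every
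factor set $Y$ and every real $s$,
\begin{equation}\label{e:first}
\tfrac12(1-e^{-s})|Y|^2-s\,\cE(Y)\le L|Y|+1 .
\end{equation}
With $s=1$ this gives
\begin{equation}\label{e:5L}
\avdeg(Y)=o(L)\quad\Longrightarrow\quad|Y|\le5L .
\end{equation}

\begin{lem}[Doubling]\label{l:double}
Let $\cF$ be generated by some of the label families. Let $A\subset U$ be factor
sets, where $U$ is $\cF$-measurable and $|U|\le N$ for some $N\ge1$. Put
$X=\E[A\mid\cF]$ and $v=|X(1-X)|$. Then there is a factor set $A'\subset U$ with
\[
|A'|=|A|+v,\qquad \cE(A')\le6\cE(A)+8v\log N+4 .
\]
\end{lem}

\begin{proof}
The set $A\triangle\{X>1/2\}$ lies in $U$ and has mass $|\min(X,1-X)|\le2v$. By
\eqref{e:sub},
\[
S:=\sH(A\mid\cF)\le2v\log N+1 .
\]
Redraw the remaining label families independently to get copies $A_1,A_2,\dots$
of $A$ that are IID given $\cF$.

Consider the sequence of values of $A_1,\dots,A_n$ at $o$, or at $(o,o')$. Given
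the number of occurrences of each value, this sequence is uniformly ordered and
independent of $\cF$. So its mutual information with $\cF$ is $O(\log n)$, and its
entropy is $n$ times the conditional entropy of one term, plus $O(\log n)$. Apply
the edge--vertex inequality to $(A_1,\dots,A_n)$, divide by $n$, and let
$n\to\infty$ with $d$ fixed. This gives
\[
\tfrac{d^2}2\,I(A(o);A(o')\mid\cF)\le S .
\]
The variational bound \eqref{e:dv}, used conditionally on $\cF$ with $w=zz'$, now
gives $(1-e^{-1})\langle X,X\rangle\le2\cE(A)+2S$. Hence
$\langle X,X\rangle\le4\cE(A)+4S$.

Take $A'=A_1\cup A_2$. Its mass is $|2X-X^2|=|A|+v$, and
$\cE(A')\le2\cE(A)+\langle X,X\rangle$.
\end{proof}

\subsection*{Resampling}
Let $Y$ be a factor, and let $\cF$ be generated by all label families introduced
so far. A \emph{resampling} $Y'$ of $Y$ with parameter $t\in[0,1]$ is obtained as
follows. Independently at each vertex, with probability $t$, replace all the
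labels by fresh ones. Then apply the map that defines $Y$. The process $Y'$ has
the law of $Y$, and is a factor jointly with everything defined before.

Suppose $Y$ is a set, and put
\[
X=\E[Y'\mid\cF],\qquad \sigma(Y')=|X(1-X)| .
\]
Then $X(o)=P_tY(o)$, where the noise operator $P_t$ multiplies the $k$th level of
the Efron--Stein decomposition of $L^2$ by $(1-t)^k$. In particular $P_t$ is
self-adjoint, strongly continuous in $t$, and satisfies $P_t^2\le P_t$. Therefore
$|Y\cap Y'|=|YX|\ge|X^2|$, that is,
\begin{equation}\label{e:dist}
|Y\setminus Y'|=|Y'\setminus Y|\le\sigma(Y')\le|Y| .
\end{equation}

Let $U\supset Y$ be an $\cF$-measurable factor set with $|U|\le L^5$. As $t$ goes
from $0$ to $1$, the mass $|Y'\setminus U|$ moves continuously from $0$ to
$|Y|(1-|U|/d)$. So \emph{we can make $|Y'\setminus U|$ equal to any prescribed
$R\in[0,|Y|/2]$.}

Repeating this gives the following object, provided $|Y|+KR\le L^5$. An
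\emph{$(R,K)$-sequence} for $Y$ consists of $Y^0=Y$ and successive resamplings
$Y^1,\dots,Y^K$ of $Y^0$ such that, with
\[
U_i=Y^0\cup\dots\cup Y^i,\qquad B^i=Y^i\setminus U_{i-1},\qquad
A^i=Y^i\cap U_{i-1},
\]
we have $|B^i|=R$ for $1\le i\le K$. We write $\sigma_i=\sigma(Y^i)$.

\section{Peeling a factor set}

For $t>0$ and $\kappa\ge0$, define the Poisson rate function
\[
\Lambda(t,\kappa)=t\,\Psi(\kappa/t)
=\sup_{s\in\mathbb R}\{t(1-e^{-s})-s\kappa\}.
\]

\begin{lem}[Last layer]\label{l:layer}
Let $Y$ have mass $\beta=O(L)$, let $1\le R\le\beta/2$, and let
$K=\lceil L^3\rceil$. In any $(R,K)$-sequence for $Y$ there is an $i$ such that
$\kappa_i=\langle A^i,B^i\rangle/R$ satisfies
\[
\Lambda(\beta-R,\kappa_i)\le L+\frac{10\ell\sigma_i+3}{R}.
\]
Moreover $|A^i|=\beta-R$ and $\cE(Y)=\cE(A^i)+R\kappa_i+\cE(B^i)$.
\end{lem}

\begin{proof}
The last sentence holds because $A^i$ and $B^i$ partition a copy of $Y$.

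Let $Z=(Y^0,\dots,Y^K)$. Given the earlier sets, $Y^i$ is determined by $B^i$ and
by $A^i\triangle Y^0$. The latter is a subset of $U_{i-1}$ of mass at most
$2\sigma_i$. By the chain rule and \eqref{e:sub},
\[
\sH(Z)\le\beta L+1+\sum_{i=1}^K(RL+10\ell\sigma_i+2).
\]

View $A^i$ and $B^i$ as sets of values of $Z(o)$. The $2K$ sets $B^i\times A^i$
and $A^i\times B^i$ are pairwise disjoint, because a point of $B^i$ first appears
in $Y^i$ while a point of $A^i$ first appears earlier. Let $w=s_i$ on the two sets
with index $i$, and $w=0$ elsewhere. Use \eqref{e:ev} and \eqref{e:dv}, and
optimize each $s_i$. We get
\[
\sH(Z)\ge\sum_{i=1}^KR\,\Lambda(\beta-R,\kappa_i).
\]
Since $\beta L+1\le K$, the lemma follows.
\end{proof}

The trivial bound $\sigma_i\le\beta$ suffices for Theorem~\ref{t:corr}. The
second-order results need a better one.

\begin{lem}[Stability]\label{l:stab}
\textup{(a)} Every factor set satisfies $|Y|\le L+\cE(Y)/(100\ell)+O(\ell^2)$.

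\textup{(b)} Let $|Y|\ge L$ and let $Y'$ be a resampling of $Y$. If
$|Y'\setminus U|=R$ for an $\cF$-measurable factor set $U$ with $|U|\le L^5$, then
\[
\sigma(Y')=O\big(R+\ell^2+\cE(Y)/\ell\big).
\]
\end{lem}

\begin{proof}
Put $\lambda=1/(100\ell)$ and
\[
a=\sup_Y\big(|Y|-L-\lambda\cE(Y)\big)\le d,
\]
where $Y$ ranges over all factor sets.

Take $Y,Y',U,R$ as in (b), and apply Lemma~\ref{l:double} to $A=Y'\cap U$ with
$N=L^5$. By the definition of $a$, applied to $A'$,
\[
|Y|-R+v-\lambda\big(6\cE(Y)+40\ell v+4\big)\le L+a .
\]
Since $40\ell\lambda<1/2$ and $\sigma(Y')\le R+v$, we obtain
\begin{equation}\label{e:stab}
\sigma(Y')\le R+2\big(L+a-|Y|+R+6\lambda\cE(Y)+1\big).
\end{equation}
So both claims follow once we bound $a$ from above by $O(\ell^2)$.

We may assume $a\ge10$. Choose $Y$ of mass $L+x$ with $x-\lambda\cE(Y)\ge a-1$.
Then $x\ge9$ and $\lambda\cE(Y)\le x$, so $|Y|\le5L$ by \eqref{e:5L}. Apply
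Lemma~\ref{l:layer} with $R=x/2$. By \eqref{e:stab},
\[
\sigma_i\le3R+4+10\lambda\cE(Y)\le24R .
\]
The choice of $Y$ gives $|A^i|-\lambda\cE(A^i)\le|Y|-\lambda\cE(Y)+1$. Hence
$\lambda R\kappa_i\le R+1$, and so $\kappa_i\le200\ell$. Taking $s=\ell$ in the
definition of $\Lambda$ yields
\[
(L+R)(1-1/L)-200\ell^2\le\Lambda(L+R,\kappa_i)\le L+240\ell+1 .
\]
Thus $R=O(\ell^2)$, and $a\le2R+1=O(\ell^2)$.
\end{proof}

For $s>0$, let $[\rho_-(s),\rho_+(s)]$ be the interval
$\{r\ge0:\Psi(r)\le1/s\}$. Note that $\rho_-(s)=0$ for $s\le1$. Then
\[
\Lambda(t,\kappa)\le M\iff k_M^-(t)\le\kappa\le k_M^+(t),
\qquad\text{where }k_M^\pm(t)=t\rho_\pm(t/M).
\]
Set $k_M^\pm(0)=0$. Both functions $k_M^\pm$ are nondecreasing, since
$\partial_t\Lambda=1-\kappa/t$ and $\partial_\kappa\Lambda=\log(\kappa/t)$ have
opposite signs. Put
\[
G_\pm(b)=\int_0^bs\rho_\pm(s)\,ds,\qquad\text{so that}\qquad
\int_0^\beta k_M^\pm(t)\,dt=M^2G_\pm(\beta/M).
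\]
We set $G_-(b)=0$ for $b<0$.

\begin{prop}\label{p:edges}
Let $Y$ be a factor set of mass $\beta=O(L)$.

\textup{(a)} Let $R=\min\big\{\sqrt{L\ell},\sqrt{\cE(Y)+\ell^3}\big\}$. For some
$M=L+O(R)$,
\[
\cE(Y)\ge M^2G_-\big((\beta-R)/M\big).
\]

\textup{(b)} For some $M=L+O(\sqrt{L\ell})$, we have
$\cE(Y)\le M^2G_+(\beta/M)+O(L^2/\ell)$.
\end{prop}

\begin{proof}
(a) As long as the current set has mass at least $L$, apply Lemma~\ref{l:layer}
and replace the set by $A^i$. The value of $\cE$ never increases. At each step
$\ell\sigma_i=O(R^2)$. This follows from $\sigma_i\le\beta$ if $R^2=L\ell$, and
from Lemma~\ref{l:stab}(b) otherwise.

So there is a single $M=L+O(R)$, with $M\ge L$, such that the $j$th step lowers
$\cE$ by at least $R\,k_M^-(\beta-jR)$. Since $k_M^-$ is nondecreasing and
vanishes on $[0,L]$, these decrements sum to at least $M^2G_-((\beta-R)/M)$.

(b) Peel with $R=\sqrt{L\ell}$ as long as the mass is at least $2R$. Using
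$\sigma_i\le\beta$, the terms $R\kappa_i$ sum to at most
$\sum_jR\,k_M^+(\beta-jR)\le M^2G_+(\beta/M)$.

It remains to count the edges inside the layers and inside the final set. These
are $O(L/R)$ sets of mass at most $2R$. By \eqref{e:first} with $s=-\ell/4$, each
has $\cE=O(RL/\ell)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:corr}]
Let
\[
c_\pm(b)=2G_\pm(b)/b^2=2\int_0^1u\rho_\pm(bu)\,du .
\]
Both functions are continuous. On $[1,\infty)$, $c_-$ increases strictly from $0$
to $1$. On $(0,\infty)$, $c_+$ decreases strictly from $\infty$ to $1$.

Substitute $s=1/\Psi(r)$ in $G_\pm$ and integrate by parts. This shows that the
two expressions in Theorem~\ref{t:corr} are $c_-(1/\Psi(\rho))$ and
$c_+(1/\Psi(\rho))$. Hence $b(c)$ is well defined, and $c\notin[c_-(b),c_+(b)]$
for every $b>b(c)$.

Suppose $|Y_d|\ge bL$ along a subsequence, where $b>0$. Delete vertices
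independently so that the mass becomes $bL$. This does not change the correlation
ratio. Proposition~\ref{p:edges} then gives $c_-(b)\le c\le c_+(b)$, so
$b\le b(c)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:deg}]
For $y>0$, the number $g=(1+y)\rho_-(1+y)$ solves $y=g+g\log((1+y)/g)$. As
$y\downarrow0$ we therefore have $g\sim y/\log(1/y)$ and
$G_-(1+y)\sim y^2/(2\log(1/y))$. So, for each fixed $\theta>0$,
\begin{equation}\label{e:G}
G_-(1+\theta x_D/L)=(\theta^2+o(1))\,\frac{D}{2L}.
\end{equation}

Let $\avdeg(Y)\le D$ and $\beta=|Y|\ge L$. By \eqref{e:5L}, $\beta\le5L$, so
$\cE(Y)=o(L^2)$. Proposition~\ref{p:edges}(a) first gives $\beta=(1+o(1))L$, and
then
\[
G_-\big((\beta-R)/M\big)\le(1+o(1))\frac D{2L}.
\]
By \eqref{e:G}, $\beta\le L+(1+o(1))x_D+O(R)$. Here $R=O(\sqrt{DL}+\ell^{3/2})$ and
$\sqrt{DL}=o(x_D)$. This proves the upper bound in (b).

Finite clusters are finite trees, so by mass transport the average degree is at
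most $2$. Since $x_2\sim\sqrt{L\ell}$, the upper bound in (a) follows.
\end{proof}

\section{Constructions}\label{s:con}

We use continuous-time processes of the following kind. Each vertex starts
\emph{idle} and has its own clocks: either one uniform arrival time in $[0,1]$, or
Poisson clocks of bounded rate. When its clock rings, an idle vertex may be
\emph{activated}, according to the time and the states of its non-idle neighbours.
An activation changes only the states of that vertex and of its non-idle
neighbours. No vertex becomes idle again. By the usual graphical construction, the
state of a vertex at a finite time almost surely depends on finitely many rings,
and the process is a factor.

The \emph{cavity trajectory} of $o'$ is its trajectory when the edge $oo'$ is
deleted. Until $o$ is activated, its neighbours follow their cavity trajectories,
which are IID and independent of the clocks of $o$. The same holds within a cavity
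process, with $d-1$ neighbours. The \emph{cavity mass} of a state is $d$ times its
probability under the cavity trajectory.

Fix a time $t$. Let $\Gamma_o$ be the following event: at some ring of $o$ up to
time $t$, the cavity states of the $d-1$ neighbours other than $o'$, together with
\emph{some} state of $o'$, permit activation. Put $\eta=\PP(\Gamma_o)$.

\begin{lem}\label{l:cav}
The true and cavity trajectories of $o'$ agree up to time $t$ with probability at
least $1-\eta^2$. So true and cavity masses differ by at most $d\eta^2$.
\end{lem}

\begin{proof}
If they differ, then $o$ is activated, and $o'$ is activated in at least one of
the two processes. So both $\Gamma_o$ and the symmetric event $\Gamma_{o'}$ occur.
These events depend on opposite sides of the edge, so they are independent.
\end{proof}

\subsection{Greedy sets: Theorems \ref{t:corr} and \ref{t:deg}(b)}\label{s:greedy}
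Let $M=L-3\ell$ and $n=O(L)$. For $1\le j\le n$ we have
$k_M^-(j)\le j-1\le k_M^+(j-1)$, since $\rho_-$ vanishes on $(0,1]$ and is bounded
away from $1$ on bounded intervals. Therefore each of the two choices
\begin{equation}\label{e:kj}
k_j=\lceil k_M^-(j)\rceil\qquad\text{or}\qquad k_j=\lfloor k_M^+(j-1)\rfloor
\end{equation}
satisfies $k_j=O(L)$ and $\Lambda(u,k_j)\le M$ for all $u\in(j-1,j]$.

Use uniform arrival times. Let $p(t)$ be the cavity probability of having joined
the set by time $t$. Stage $j$ is the deterministic time interval in which $dp$
rises from $j-1$ to $j$. During stage $j$, an arriving vertex joins if exactly
$k_j$ of its neighbours have joined. By Stirling's formula,
\[
d\,p'=d\,\PP\big(\Bin(d-1,p)=k_j\big)
\gtrsim\frac{d\,e^{-\Lambda(dp,\,k_j)}}{\sqrt{k_j+1}}\gtrsim L^{5/2}.
\]
So all $n$ stages end before time $1$, and we stop when they do.

The true joining rate is $\PP(\Bin(d,p)=k_j)=(1+O(L/d))\,p'$. Counting each edge at
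its later endpoint, the final set $Y$ satisfies
\[
|Y|=n+o(1),\qquad \cE(Y)=\sum_{j\le n}k_j+o(1).
\]
With $n=\lfloor bL\rfloor$, the two choices in \eqref{e:kj} give
$\corr(Y)\to c_-(b)$ and $\corr(Y)\to c_+(b)$ respectively. Taking $b=b(c)$
completes the proof of Theorem~\ref{t:corr}.

Now suppose $D=o(L)$ and $DL/\ell^2\to\infty$. Then $\ell^{3/2}=o(x_D)$ and
$x_D=o(DL)$. Fix $\varepsilon\in(0,1)$, take
$n=\lfloor L+(1-\varepsilon)x_D\rfloor$, and use the first choice in \eqref{e:kj}.
Only $O(x_D)$ of the $k_j$ are nonzero. By \eqref{e:G},
\[
\cE(Y)\le M^2G_-\big((n+1)/M\big)+O(x_D)
=\big((1-\varepsilon)^2+o(1)\big)\frac{DL}2 .
\]
So $\avdeg(Y)\le D$ for large $d$. This completes the proof of
Theorem~\ref{t:deg}(b).

\subsection{Star forests: Theorem \ref{t:deg}(a)}
First run $\lfloor M\rfloor$ of the stages above with $k_j=0$. Call the vertices of
the resulting independent set \emph{leaves}. Initially all leaves are
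\emph{unused}.

Fix $\varepsilon\in(0,1)$ and run $n=\lfloor(1-\varepsilon)\sqrt{L\ell}\rfloor$
further stages, each lasting until $dp$ has risen by one. In the $j$th further
stage, an arriving vertex joins as a \emph{centre} if all its joined neighbours are
unused leaves and there are at most $h_j=\lceil2j/\ell\rceil$ of them. Those leaves
become used. Every cluster is then a finite star.

We check that the stages end before time $1$. Activation of $o$ is easiest when
$o'$ is idle. So $\eta=p=O(L/d)$ in Lemma~\ref{l:cav}, and each stage adds centres
of true mass at most $1$. By mass transport, the used leaves have true mass at most
\[
\sum_{j\le n}h_j\le\frac{n(n+1)}\ell+n\le(1-\varepsilon)L .
\]
By Lemma~\ref{l:cav}, the cavity mass $u$ of unused leaves stays above
$\varepsilon L/2$. Since $h_j=O(\sqrt{L/\ell})$, we have $u/h_j\ge\sqrt L$. Hence,
in the $j$th further stage,
\[
d\,p'\ge d\binom{d-1}{h_j}\Big(\frac ud\Big)^{h_j}(1-p)^{d-1-h_j}
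\ge\tfrac12L^3e^{-j}\Big(\frac u{h_j}\Big)^{h_j}\ge\tfrac12L^3 .
\]
So all stages are completed. The final mass is
$\lfloor M\rfloor+n+o(1)=L+(1-\varepsilon-o(1))\sqrt{L\ell}$. This completes the
proof of Theorem~\ref{t:deg}(a).

\subsection{Swaps: the lower bound in Theorem \ref{t:ind}}
The states are idle, \emph{old}, \emph{new} and \emph{evicted}. Old and new vertices
are \emph{occupied}. Each vertex has two Poisson clocks, of rates $1$ and
$\ell^{-2}$. We run the following rules for $0\le t\le L$.
\begin{itemize}
\item If the first clock rings at an idle vertex with no occupied neighbour, the
vertex becomes old if $t\le1$, and new if $t>1$.
\item If $t>1$ and the second clock rings at an idle vertex with exactly one
occupied neighbour, and that neighbour is old, then the vertex becomes new and the
neighbour is evicted.
\end{itemize}
The occupied set is always independent. Let $m(t)$ be its mass, $y(t)$ the mass of
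evicted vertices, and $p(t)$ the cavity probability of being occupied.

Consider the $d$ cavity trajectories around $o$. Let $E_0(t)$ be the event that none
is occupied at time $t$. Let $E_1(t)$ be the event that exactly one is occupied and
that it is old. While idle, $o$ is activated at rate
\[
r_t=\mathbf 1_{E_0(t)}+\ell^{-2}\mathbf 1_{E_1(t)}\mathbf 1_{\{t>1\}}\le1 .
\]
By mass transport, swaps do not change $m$. So for $t>1$,
\begin{equation}\label{e:rates}
m'(t)=d\,\E\big[e^{-\int_0^tr_s\,ds};E_0(t)\big],\qquad
y'(t)=\ell^{-2}d\,\E\big[e^{-\int_0^tr_s\,ds};E_1(t)\big].
\end{equation}
In particular $m$ is nondecreasing.

We first compare true and cavity masses. For $t\le1$ we have
$p'=e^{-t}(1-p)^{d-1}$. So $(1-p)^{-(d-2)}=1+(d-2)(1-e^{-t})$, and $dp(1)=L+O(1)$.
As long as $dp\ge L-\ell$ on $[1,t]$,
\[
\eta\le p(1)+2\int_1^t\PP\big(\Bin(d-1,p(s))\le1\big)\,ds=O(L^3/d).
\]
Lemma~\ref{l:cav} then gives $dp(t)=m(t)+o(1)\ge m(1)-o(1)=L-O(1)$. By continuity,
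$dp\ge L-\ell$ on all of $[1,L]$. So true and cavity masses differ by $o(1)$,
uniformly on this interval.

Suppose, for a contradiction, that $m(L)\le L+\ell-3\log\ell$. Call $t\in[1,L]$
\emph{good} if
\begin{equation}\label{e:good}
y(t)\le L/2\qquad\text{and}\qquad y(t)-y(s)\ge t-s-1\quad\text{for all }s\in[1,t].
\end{equation}
Let $t>1$ be good. Condition on $E_0(t)$, or on $E_1(t)$ and the identity of the
occupied neighbour. At least $d-1$ trajectories are then independent and
conditioned only on being unoccupied at time $t$. For $s\in[1,t]$, each of them was
evicted during $(s,t]$ with conditional probability at least $(t-s-2)/d$. If two of
them were, then both were occupied at time $s$, and $r_s=0$. Hence
\[
\E[r_s\mid E_j(t)]=O(e^{-(t-s)/4}),\qquad\text{and so}\qquad
\E\Big[\int_0^tr_s\,ds\Bigm|E_j(t)\Big]=O(1)\qquad(j=0,1).
\]
By Jensen's inequality, the exponential factors in \eqref{e:rates} affect the
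expectations only by bounded factors. The cavity mass of old vertices is
$m(1)-y(t)+o(1)\asymp L$. Thus, with absolute constants,
\[
m'(t)\asymp e^{L-m(t)},\qquad y'(t)\asymp\ell^{-2}L\,e^{L-m(t)} .
\]
Our assumption gives $e^{L-m(t)}\ge\ell^3/L$. So at good times $y'\ge2$ and
$y'=O(\ell^{-2}L\,m')$.

Let $[1,\tau]$ be the maximal initial interval of good times. Integrating,
\[
y(\tau)-y(s)\ge2(\tau-s)\quad(1\le s\le\tau),\qquad
y(\tau)=O\big(\ell^{-2}L\,(m(\tau)-m(1))\big)=O(L/\ell).
\]
Both conditions in \eqref{e:good} hold at $\tau$ with room to spare, so $\tau=L$ by
continuity. But then $2(L-1)\le y(L)\le L/2$, a contradiction. Hence
$\beta^*\ge m(L)>L+\ell-3\log\ell$.

\section{The upper bound for independent sets}

Choose an independent factor set $Y$ of mass $\beta=L+x\ge\beta^*-1$. By the lower
bound just proved and Lemma~\ref{l:stab}(a), $0\le x=O(\ell^2)$. Put
\[
R=\ell^{4/5},\qquad Q=\ell^3,\qquad K=\lceil\ell^6\rceil,\qquad N=\lceil L^3\rceil .
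\]
We must show that $x\le\ell+O(R)$. Let $Z=(Y^0,\dots,Y^K)$ be an $(R,K)$-sequence
for $Y$. By Lemma~\ref{l:stab}(b), $\sigma_i=O(\ell^2)$ for all $i$.

\begin{lem}\label{l:inner}
$\sH(Z\mid Y^0,B^1,\dots,B^K)\le K\big(R\ell+O(R^2)\big)$.
\end{lem}

\begin{proof}
Fix $i\ge1$ and put
\[
J=Y^0\cap\dots\cap Y^{i-1},\qquad W=U_{i-1}\setminus J,\qquad T=J\setminus Y^i .
\]
Since $W\subset\bigcup_{j<i}(Y^j\triangle Y^0)$, \eqref{e:dist} gives
$|W|=O(K\ell^2)\le\ell^9$.

Every vertex of $U_{i-1}$ lies in an independent set that contains $J$. So there is
no edge between $J$ and $U_{i-1}$, and $J\cup(Y^i\cap W)$ is an independent factor
set. Its mass is $\beta-R+|T|$, and this is at most $\beta^*\le\beta+1$. Therefore
\begin{equation}\label{e:T}
|T|\le R+1 .
\end{equation}

Next we improve the bound on $\sigma_i$. Apply Lemma~\ref{l:double} to
$Y^i\cap W\subset W$, with $\cF$ generated by the labels that define
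$Y^0,\dots,Y^{i-1}$. Split $\sigma_i$ into its contributions from the complement of
$U_{i-1}$, from $J$ and from $W$. This shows that the number $v$ in that lemma
satisfies
\[
v\le\sigma_i\le R+|T|+v .
\]
We obtain $A'\subset W$ such that
\[
\cE(J\cup A')=\cE(A')=O(\ell^2\log\ell),\qquad
|J\cup A'|=\beta-R+|T|+v\ge L-2R+\sigma_i .
\]
Either $|J\cup A'|<L$, or $J\cup A'$ has average degree $O(\ell^2\log\ell/L)$. In
both cases Theorem~\ref{t:deg}(b) shows that
$|J\cup A'|\le L+O(\ell^{3/2}\sqrt{\log\ell})$. Hence
\begin{equation}\label{e:sig}
\sigma_i=O\big(\ell^{3/2}\sqrt{\log\ell}\big).
\end{equation}

Given the earlier sets and $B^i$, the set $Y^i$ is determined by $T\subset J$ and by
$(Y^i\triangle Y^0)\cap W\subset W$. Since $|J|\le2L$, it follows from
\eqref{e:sub}, \eqref{e:T} and \eqref{e:sig} that
\[
\sH(Y^i\mid Y^0,\dots,Y^{i-1},B^i)\le(R+1)\log(2L)+18\sigma_i\log\ell+2
=R\ell+O(R^2).
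\]
Now sum over $i$.
\end{proof}

We next resample the whole process $Z$. Put $Z_0=Z$. For $1\le n\le N$, let
$O_{n-1}$ be the union of all the sets in $Z_0,\dots,Z_{n-1}$. Its mass is at most
$N(\beta+KR)\le L^5$. Choose a resampling $Z_n=(Y_n^0,\dots,Y_n^K)$ of $Z$ with
\[
|Y_n^0\setminus O_{n-1}|=Q .
\]
Let $A_n^i,B_n^i$ be the copies of $A^i,B^i$ in $Z_n$. At step $n$, call a vertex
\emph{seen} if it lies in $O_{n-1}$, and \emph{fresh} otherwise. Let $f_{n,i}\le R$
be the fresh mass of $B_n^i$, and let $f_n=\sum_if_{n,i}$. We bound the entropy of
$\mathbf Z=(Z_0,\dots,Z_N)$ from both sides.

\subsection*{Entropy from above}
The set $Y_n^0$ is a resampling of $Y^0$, so $|Y_n^0\triangle Y^0|=O(Q)$ by
Lemma~\ref{l:stab}(b). We describe $Z_n$ in three steps, using \eqref{e:sub}.
\begin{itemize}
\item The fresh part of $Y_n^0$ costs at most $QL+1$. Its seen part, described by the
symmetric difference with $Y^0$, costs $O(Q\ell)$.
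\item The fresh and seen parts of $B_n^i$ together cost at most
$f_{n,i}L+5\ell(R-f_{n,i})+2$.
\item The remaining entropy is bounded by Lemma~\ref{l:inner}.
\end{itemize}
Altogether,
\begin{equation}\label{e:up}
\sH(Z_n\mid Z_0,\dots,Z_{n-1})\le
QL+O(Q\ell)+f_nL+5\ell(KR-f_n)+K\big(R\ell+O(R^2)\big).
\end{equation}
Also $\sH(Z_0)\le(K+1)(\beta L+1)\le N$.

\subsection*{Entropy from below}
Say that two values $z,z'$ of $\mathbf Z(o)$ \emph{conflict} if both lie in some
$Y_n^i$. The values at adjacent vertices never conflict. Take $w=\infty$ on
conflicting pairs and $w=0$ elsewhere. By \eqref{e:ev} and \eqref{e:dv},
\[
\sH(\mathbf Z)\ge\tfrac{d^2}2\,\PP(z\text{ and }z'\text{ conflict}),
\]
where $z,z'$ are independent copies of $\mathbf Z(o)$. For each $n\ge1$ we have the
following families of conflicting pairs, with $1\le i\le K$.
\[
\begin{array}{c|l|l|l}
&z&z'&d^2\times\text{probability}\\ \hline
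\text{I}&\text{fresh, in }Y_n^0&\text{seen, in }Y_n^0&Q(\beta-Q)\\
\text{II}_i&\text{fresh, in }B_n^i&\text{in }A_n^i&f_{n,i}(\beta-R)\\
\text{III}_i&\text{seen, in }B_n^i&\text{fresh, in }Y_n^0\cap Y_n^i
 &\ge(R-f_{n,i})(Q-\sigma_i)
\end{array}
\]
The last entry uses $|Y_n^0\setminus Y_n^i|\le\sigma_i$.

All these families and their reversals are pairwise disjoint. Indeed, in each pair
both points occur in $Z_n$ and at least one is fresh. So $n$ is the later of the two
steps at which the points first occur, and is determined by the pair. Given $n$,
define the index of a point as the least $i$ for which it lies in $Y_n^i$. In family
I both indices are $0$, and only $z$ is fresh. In families $\text{II}_i$ and
$\text{III}_i$, the point $z$ has index $i$ and $z'$ has a smaller index. These two
families are distinguished by whether $z$ is fresh. Consequently,
\begin{equation}\label{e:low}
\sH(\mathbf Z)\ge\sum_{n=1}^N
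\Big[Q(\beta-Q)+f_n(\beta-R)+(KR-f_n)\big(Q-O(\ell^2)\big)\Big].
\end{equation}

\subsection*{Conclusion}
Compare \eqref{e:up} and \eqref{e:low}, using the chain rule, $\sH(Z_0)\le N$ and
$\beta\ge L$. For some $n$,
\[
f_n(x-R)+(KR-f_n)\big(Q-O(\ell^2)\big)\le O(Q^2)+K\big(R\ell+O(R^2)\big).
\]
Since $x=O(\ell^2)$ and $Q=\ell^3$, the left side is at least $KR(x-R)$. Since
$Q^2\le K$, dividing by $KR$ gives $x\le\ell+O(R)$. Hence
\[
\beta^*\le\beta+1\le L+\ell+O(\ell^{4/5}),
\]
which completes the proof of Theorem~\ref{t:ind}. \qed

\end{document}
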